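# Competing Predators: Strange Attractors and Universal Dynamics from a Single Prey

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that competition for one resource can produce arbitrarily complicated dynamics. The setting is the classical system of $N$ predators with Holling's type II functional response and one logistic prey. Our main result realizes every vector field on a closed manifold, up to an arbitrarily small error and two fast phases, on an attracting invariant manifold of this system. This occurs for open sets of parameters at which all predators are nearly identical. For two predators, we prove the existence of horseshoes, strange attractors, and infinitely many stable periodic orbits.

## 1 Introduction

The competitive exclusion principle predicts that one resource supports only one consumer. Its standard test case is the system of Hsu, Hubbell, and Waltman [HHW78], here with $N$ predators $x_j$ and one prey $s$:

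$$
\dot x_j=\delta_j\,\frac{s-\lambda_j}{s+\alpha_j}\,x_j\quad(j=1,\dots,N),\qquad
\dot s=s(1-s)-\sum_{j=1}^N\frac{s\,x_j}{s+\alpha_j}. \tag{1.1}
$$

Each predator has three positive parameters: a growth rate $\delta_j$, a half-saturation constant $\alpha_j$, and a break-even concentration $\lambda_j$. Unless all $\lambda_j$ coincide, there is no positive equilibrium, so coexistence requires oscillation.

McGehee and Armstrong [MA77] proved that oscillation can defeat exclusion. For (1.1) with $N=2$, positive periodic orbits have been obtained by bifurcation from the boundary [BW81, Sm82], by perturbation of a conserved quantity [Ke83], and by singular perturbation [LXY03]. More recently, López-Nieto, Lappicy, Vassena, Stuke, and Dai [LLVSD23] obtained stable ones from a hybrid Hopf bifurcation. Church et al. [CDHLV25] continued a stable family from one boundary cycle to the other with computer assistance.

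All these results concern periodic orbits. Simulations have indicated chaos since at least [EOS96], but we know of no proof for (1.1). This leaves a basic question: *which dynamics can predators display while they coexist on one prey?* We give two answers.

- **Many predators are universal.** Every smooth flow on a closed manifold occurs, up to a small error, as the slow motion on an attracting invariant manifold of (1.1).
- **Two predators suffice for chaos.** When the prey has a large carrying capacity, (1.1) with $N=2$ unfolds a homoclinic tangency. Horseshoes, strange attractors, and infinitely many stable periodic orbits follow.

The number two is optimal, because (1.1) is planar for $N=1$.

Section 2 states the universality theorem and Section 3 states the results for two predators. Each ends with the ideas of proof, a comparison with earlier work, and open questions. Section 4 contains the proofs, none of which uses a computer.

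## 2 Main result: universal dynamics

We start from one *resident* predator and make a single assumption.

- **A (resident cycle).** For $N=1$ and parameters $(\delta_*,\alpha_*,\lambda_*)$, the system (1.1) has an exponentially stable positive periodic orbit $\Gamma$.

A unique limit cycle exists whenever $2\lambda_*+\alpha_*<1$ [Ch81]. Assumption **A** holds, for instance, just beyond the supercritical Hopf bifurcation at $2\lambda_*+\alpha_*=1$ [Sm82].

Let $r\ge1$ be an integer. A closed invariant $C^r$-manifold $\mathcal N$ of a flow $\Phi_t$ is *$r$-normally attracting* if, for some $T>0$ and all $p\in\mathcal N$, the map induced by $D\Phi_T(p)$ on the normal quotient bundle has norm less than $\min\{1,\|(D\Phi_T|T_p\mathcal N)^{-1}\|^{-r}\}$. Such a manifold attracts a neighborhood of itself. The property is unaffected by positive time changes.

**Theorem 2.1 (Universality).** *Assume **A**. Let $f$ be a smooth vector field on a closed manifold $\mathcal M$, and let $r\ge1$ and $\varepsilon>0$. For every sufficiently large $N$ there is a nonempty open set of parameters in $(0,\infty)^{3N}$ with the following properties.*

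1. *Every triple $(\delta_j,\alpha_j,\lambda_j)$ is $\varepsilon$-close to $(\delta_*,\alpha_*,\lambda_*)$.*
2. *The system (1.1) has an $r$-normally attracting manifold in the open positive orthant, diffeomorphic to $\mathbb T^2\times\mathcal M$.*
3. *In suitable coordinates $(\theta,\varphi,z)\in\mathbb T^2\times\mathcal M$, and after a positive time change, the flow on this manifold is*

$$
\theta'=1,\qquad \varphi'=\omega+\kappa\,\mathcal R_1(\theta,\varphi,z),\qquad z'=\kappa\big(f(z)+\mathcal R_2(\theta,\varphi,z)\big), \tag{2.1}
$$

*where $\omega,\kappa>0$ are constants and $\|(\mathcal R_1,\mathcal R_2)\|_{C^r}<\varepsilon$.*

**Corollary 2.2 (Robust chaos in any dimension).** *Let $k\ge1$. For all large $N$ and a nonempty open set of parameters, (1.1) has $k$ disjoint attracting manifolds in the open positive orthant on which every orbit has at least $k$ positive Lyapunov exponents.*

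**Remark 2.3 (Scope).** At least one phase in (2.1) is unavoidable, since $f$ may have hyperbolic zeros while (1.1) generically has no positive equilibrium. The theorem is local: we do not claim that the parameter sets or the basins of attraction are large.

**Ideas of proof.** We add $N-1$ rare predators to the resident and average along $\Gamma$. This gives a Lotka–Volterra system. Its matrix cannot be prescribed, since it has about $N^2$ entries and depends on only $3N$ parameters. Four steps overcome this obstacle.

1. The moments of the prey along $\Gamma$ react independently to the added predators. The reason is that $\Gamma$ is not an algebraic curve.
2. Predators with equal $\alpha_j$ form a *guild*, which acts as one species. The linear interaction between guilds can be prescribed within an open set.
3. We encode $f$ in the quadratic resonances of oscillators with distinct frequencies. A single scalar quadratic form then carries the whole nonlinearity.
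4. Guilds have neutral directions. We stabilize these by splitting the guilds, one predator at a time.

**Contributions and discussion.** Smale [Sm76] embedded arbitrary dynamics in competitive systems by choosing the nonlinearities freely. Kozlov and Vakulenko [KV13] obtained universality for Lotka–Volterra systems with several resources and adjustable interaction coefficients. Zicarelli constructed growth functions for which many species persist on one biotic resource; see [AM80]. In Theorem 2.1 the functional response is the classical one, the predators interact only through the scalar $s$, and they are almost indistinguishable.

Several ingredients have known antecedents. Perturbing nearly identical predators goes back to Keener [Ke83]. As in the hybrid bifurcations of [LLVSD23], the new dynamics come from destroying a continuum of neutral states. Realization on center manifolds is used in [Po95], reduction to quadratic systems in [Ker81], and stabilization of one eigenvalue at a time in [FF58].

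**Further investigations.** We do not know whether the phase $\varphi$ can be removed from (2.1). It would also be useful to bound $N$ for specific targets, such as the Lorenz attractor.

## 3 Chaotic coexistence for two competing predators

In (1.1), both $\alpha_j$ and $\lambda_j$ are measured in units of the carrying capacity, so enriching the prey makes them small. Let $N=2$, fix $\delta,d>0$ and $a>1$, and set

$$
\delta_1=\delta_2=\delta,\quad \alpha_1=\varepsilon,\quad\alpha_2=\varepsilon a,\quad
\lambda_j=\frac{d_j\alpha_j}{\delta},\quad d_1=d+\varepsilon k,\quad d_2=d. \tag{3.1}
$$

Here $d_j$ is the death rate of the $j$-th predator. Varying $k\in\mathbb R$ changes only $\lambda_1$. We use the coordinates

$$v=\log(x_1/x_2),\qquad X=x_1+x_2 .$$

For $\varepsilon=0$ and $s>0$, the variable $v$ is constant and

$$\dot X=\delta X,\qquad \dot s=s(1-s)-X. \tag{3.2}$$

Consider the branch $X>0$ of the unstable manifold of $(X,s)=(0,1)$. Near the saddle we have $\dot s<0$. This inequality persists, because $\ddot s=-\delta X<0$ wherever $\dot s=0$. Since $\dot s\le\frac14-X$, the branch is a decreasing graph $s=S(X)$ that reaches $s=0$ at some $X_*>0$.

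Let $\Pi_\varepsilon$ be the first return map of (1.1) to the section $\{s=\exp(-\varepsilon^{-1/2}),\ \dot s<0\}$. Put

$$b=(\delta+d)\log a,\qquad k_0=(a-1)\,d\,(\delta+d)/\delta .$$

**Theorem 3.1 (Return map).** *On every compact subset of $\{(v,X,k):X>0\}$, the map $\Pi_\varepsilon$ is defined for small $\varepsilon>0$. As $\varepsilon\searrow0$, it converges there, with all derivatives in $(v,X,k)$, to*

$$
\Pi_0(v,X)=\Big(v+b-(k-k_0)\,\frac Xd\,\frac{e^v+1/a}{e^v+1},\ X_*\Big). \tag{3.3}
$$

Let $K=(k-k_0)X_*/d$. On the line $X=X_*$, the map (3.3) reduces to

$$
v\mapsto v+B-A\,\frac{e^v}{1+e^v},\qquad B=b-\frac Ka,\quad A=(a-1)(b-B). \tag{3.4}
$$

**Theorem 3.2 (Chaotic coexistence).** *There is an absolute constant $A_0$ with the following property. Suppose that $b\ge4$ and $(a-1)b\ge A_0$. For all small $\varepsilon>0$ there is a value $\lambda_1^*$ at which (1.1), (3.1) has a positive, dissipative saddle periodic orbit with a quadratic homoclinic tangency. The tangency unfolds generically with $\lambda_1$.*

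*Except for countably many $\varepsilon$, every neighborhood of $\lambda_1^*$ contains:*

1. *an open interval on which (1.1) has a suspended horseshoe, which persists under small changes of all six parameters;*
2. *a set of positive Lebesgue measure on which (1.1) has a Hénon-like strange attractor, carrying an ergodic SRB measure with a positive Lyapunov exponent and a basin of positive volume;*
3. *a residual subset of an open interval on which (1.1) has infinitely many stable periodic orbits.*

*All these invariant sets lie in the open positive octant.*

**Remark 3.3 (Range of parameters).** The hypotheses hold for any $\delta,d$ if $a$ is large. They also hold for any $a>1$ if $\delta+d$ is large. Hence chaos occurs with $\lambda_2/\lambda_1$ and $\alpha_2/\alpha_1$ arbitrarily close to one.

**Ideas of proof.** One cycle consists of a famine, the recovery of the prey, the growth of the predators, and a collapse. We follow these stages in complex time, so that Cauchy's estimates control all derivatives. For large $A$, the map (3.4) is close to the Ricker map, for which we locate a tangency by hand.

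**Contributions and discussion.** The family (3.4) is due to Eirola, Osipov, and Söderbacka [EOS96], who introduced it as an approximation of the return map; see also [OS17]. Its bifurcations are studied in [KAS21], and a conjugate family from game theory is proved to be chaotic in [CFMP18]. Theorem 3.1 supplies the smooth convergence needed to pass from this map to the differential equations. Every pair $A,B>0$ is attained for suitable $a$ and $k$, so each hyperbolic periodic orbit of (3.4) yields one of (1.1).

The reduction has a limit. The map (3.4) has at most two stable periodic orbits [KAS21], whereas (1.1) can have infinitely many.

**Further investigations.** The question of chaos after the elimination of a line of equilibria is raised in [LLVSD23]. Our chaotic sets exist without any positive equilibrium, but they lie outside the parameter region of the hybrid Hopf points. Whether the branch born at such a point leads to them remains open.

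## 4 Proofs of the main results

We first prove the results of Section 2 and then those of Section 3. The two parts are independent and have separate notation.

We use two standard facts [Fe71, Fe79, HPS77]. First, an $r$-normally attracting manifold of a flow or a diffeomorphism persists under $C^r$-small perturbations. The new manifold is $C^r$-close to the old one and is the maximal invariant set in a fixed neighborhood. Second, such manifolds can be nested. Suppose that a locally invariant manifold attracts much faster than all rates of expansion and contraction within it. Then an $r$-normally attracting manifold of the restricted flow is $r$-normally attracting in the ambient space, because the normal cocycle is block triangular.

**Lemma 4.1 (Fast rotations).** *Let the vector field $\Omega$ generate a periodic flow of isometries. Let $Y$ commute with $\Omega$ and have an $r$-normally attracting manifold $\mathcal N$. Then $\mathcal N$ is $\Omega$-invariant. If $\kappa>0$ and $\|V\|_{C^r}$ are small, then $\Omega+\kappa(Y+V)$ has an $r$-normally attracting manifold, which tends to $\mathcal N$ in $C^r$ as $\kappa,V\to0$.*

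**Proof.** A small rotation of $\mathcal N$ is a nearby $Y$-invariant manifold, so it equals $\mathcal N$. Choose multiples $T$ of the period with $\kappa T\to1$. In the rotating frame, one sees that the time-$T$ map of $\Omega+\kappa(Y+V)$ is $C^r$-close to the time-one map of $Y$. Hence it has an $r$-normally attracting manifold near $\mathcal N$. The flow commutes with this map and preserves the manifold by local maximality. ∎

We now derive the averaged system. Let $n=N-1$, and let the last predator $x:=x_N$ be the resident. We write $\alpha,\lambda$ for $\alpha_*,\lambda_*$ and set

$$\sigma=\log s,\qquad F(s)=(1-s)(s+\alpha),\qquad a_j=\alpha_j-\alpha,\qquad h_a(s)=\frac{s+\alpha}{s+\alpha+a}.$$

After multiplication by $s+\alpha$, the system (1.1) becomes

$$
\begin{aligned}
x'&=\delta_*x(s-\lambda),\qquad \sigma'=F(s)-x-\sum_{j\le n}h_{a_j}(s)\,x_j,\\
(\log x_j)'&=\delta_j\big(s+\alpha-(\lambda_j+\alpha_j)h_{a_j}(s)\big).
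\end{aligned}\tag{4.1}
$$

Let $\mathcal L=\delta_*x(s-\lambda)\partial_x+(F-x)\partial_\sigma$ be the resident vector field, and let $\langle\cdot\rangle$ denote its time average on $\Gamma$. By **A**, there are analytic phase–amplitude coordinates $(\theta,\rho)$ near $\Gamma$ in which $\mathcal L=\partial_\theta-\chi\rho\,\partial_\rho$ with $\chi>0$. For $H$ analytic near $\Gamma$, the analytic function

$$
\Psi_H(\theta,\rho)=\int_0^\theta\big(H(\tau,0)-\langle H\rangle\big)d\tau-\int_0^\infty\big(H(\theta+\tau,\rho e^{-\chi\tau})-H(\theta+\tau,0)\big)d\tau
$$

solves $\mathcal L\Psi_H=H-\langle H\rangle$. For small $a$, define

$$\Lambda(a)=\frac{\lambda+\alpha}{\langle h_a\rangle},\qquad U_a=\frac{\log x}{\delta_*}-\Lambda(a)\Psi_{h_a}.$$

Then $\mathcal LU_a=s+\alpha-\Lambda(a)h_a$. Given weights $c_j>0$ and a small $\eta>0$, we substitute

$$
x_j=\eta\,\frac{c_j}{\delta_j}\,e^{\delta_j(w_j+U_{a_j})},\qquad \lambda_j+\alpha_j=\Lambda(a_j)+\eta\nu_j. \tag{4.2}
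$$

The last equations of (4.1) become exactly

$$
w_i'=\eta\Big(-\nu_ih_{a_i}+\partial_\sigma U_{a_i}\sum_j\frac{c_j}{\delta_j}\,h_{a_j}e^{\delta_jU_{a_j}}e^{\delta_jw_j}\Big). \tag{4.3}
$$

Choose $\nu_i$ so that the average of (4.3) over $\Gamma$ vanishes at $w=0$. Up to the factor $\eta$, the averaged system is

$$
w_i'=W_i(w):=\sum_jM(a_i;a_j,\delta_j)\,c_j\,\frac{e^{\delta_jw_j}-1}{\delta_j},\qquad
M(a;b,\delta):=\big\langle h_b\,e^{\delta U_b}\,\partial_\sigma U_a\big\rangle. \tag{4.4}
$$

The kernel $M$ is analytic and vanishes at $a=0$. We expand

$$M(a;0,\delta)=\sum_{k\ge1}a^kM_k(\delta).$$

**Lemma 4.2 (Independence).** *The functions $M_1,M_2,\dots$ are linearly independent on every open interval.*

**Proof.** We have $h_a=\sum_k(-a)^k(s+\alpha)^{-k}$ and $\Lambda(0)\neq0$. Hence $M_k(\delta)=\langle x^{\delta/\delta_*}\partial_\sigma\Psi_{H_k}\rangle$, where $H_k$ is a polynomial of exact degree $k$ in $1/(s+\alpha)$. By analyticity in $\delta$, a linear relation gives a nonconstant polynomial $H$ in $1/(s+\alpha)$ such that

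$$\langle x^k\,\partial_\sigma\Psi_H\rangle=0\quad\text{for all }k\ge1. \tag{4.5}$$

We show that (4.5) forces $\Gamma$ to be algebraic, and that this is impossible.

**Step 1 (the two arcs).** The cycle surrounds the resident equilibrium and crosses each of the two half-lines of $\{s=\lambda\}$ once. So it consists of two analytic graphs $s_-(x)<\lambda<s_+(x)$ over one open interval, together with their endpoints. Both satisfy

$$\frac{ds}{dx}=\frac{s\,(F(s)-x)}{\delta_*x\,(s-\lambda)}. \tag{4.6}$$

Put $P=\delta_*x\,\partial_x\Psi_H$. Applying $\delta_*x\,\partial_x$ to $\mathcal L\Psi_H=H-\langle H\rangle$ gives $\mathcal LP=\delta_*x\,\partial_\sigma\Psi_H$. By (4.5) and integration by parts, $\oint_\Gamma Px^k\,dx=0$ for all $k\ge0$. By the Weierstrass theorem, $P$ restricts to the same function $P(x)$ on both arcs.

It follows that $\partial_\sigma\Psi_H=(s-\lambda)P_x$ on $\Gamma$. The equation for $\Psi_H$ becomes

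$$P+(F(s)-x)P_x=R(s):=\frac{H(s)-\langle H\rangle}{s-\lambda}\qquad\text{for }s=s_\pm(x).$$

Differentiate in $x$, use (4.6), and cancel the factor $F(s_\pm)-x\not\equiv0$. This yields

$$\delta_*xP_{xx}=\frac{s}{s-\lambda}\big(R'(s)-F'(s)P_x\big)\qquad\text{for }s=s_\pm(x).$$

**Step 2 (algebraicity).** Write $[g]=g(s_+)-g(s_-)$. The last two identities give $[R]=P_x[F]$ and $[sR'/(s-\lambda)]=P_x[sF'/(s-\lambda)]$. Therefore

$$[F]\,\Big[\frac{sR'}{s-\lambda}\Big]=[R]\,\Big[\frac{sF'}{s-\lambda}\Big].$$

This rational relation between $s_+$ and $s_-$ is nontrivial. Indeed, $R$ has a pole of some order $k\ge1$ at $-\alpha$. For generic fixed $s_-$, the left side has a pole of order $k+1$ at $s_+=-\alpha$, while the right side has a pole of order at most $k$.

Thus $s_-$ and $ds_-/ds_+$ are algebraic over $\mathbb C(s_+)$. By (4.6),

$$\frac{ds_-}{ds_+}=\frac{s_-(s_+-\lambda)}{s_+(s_--\lambda)}\cdot\frac{F(s_-)-x}{F(s_+)-x}.$$

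If $[F]\equiv0$, then $s_++s_-=1-\alpha$, and this formula gives $2s_+s_-=\lambda(1-\alpha)$. Then $s_\pm$ would be constant, which is false. So we can solve the formula for $x$, and $x$ is algebraic over $\mathbb C(s_+)$.

**Step 3 (contradiction).** Consequently $x$ and $s=s_+$ extend to nonconstant meromorphic functions on a compact Riemann surface. On it, (4.6) reads

$$(F(s)-x)\,\frac{dx}{x}=\delta_*(s-\lambda)\,\frac{ds}{s}.$$

At a zero of $s$, the right side has a simple pole with negative residue. There are three cases for the left side.

- If $x$ has a pole there, the left side has a pole of order at least two.
- If $x$ is finite and nonzero, the left side is holomorphic.
- If $x$ vanishes, the left side has a positive residue, since $F(0)=\alpha>0$.

Each case is a contradiction. So $s$ has no zero, which is impossible for a nonconstant meromorphic function on a compact surface. ∎

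Next we encode $f$ in a quadratic system with distinct frequencies.

**Lemma 4.3 (Quadratic model).** *Given $f,r,\varepsilon$, there are distinct positive integers $k_1,\dots,k_D$ and a vector field $Y(Z)=LZ+Q(Z)$ on $\mathbb C^D$ with the following properties.*

1. *$L$ is real diagonal, $Q$ is homogeneous quadratic in $(Z,\bar Z)$, and $Y$ commutes with $\Omega=\operatorname{diag}(ik_1,\dots,ik_D)$.*
2. *$Y$ has an $r$-normally attracting manifold $\mathcal N$.*
3. *A smooth map $\Theta=(\varphi,z)$, defined near $\mathcal N$, sends $\Omega$ to $\partial_\varphi$ and maps $\mathcal N$ diffeomorphically onto $S^1\times\mathcal M$. The field $\Theta_*(Y|_{\mathcal N})$ is $\varepsilon$-close to $(0,f)$ in $C^r$.*

**Proof.** Embed $\mathcal M$ in some $\mathbb C^d$. Extend $f$ to a tubular neighborhood, with a normal contraction so strong that $\mathcal M$ is $r$-normally attracting. Approximate the extension in $C^r$ by a polynomial field $G(\zeta,\bar\zeta)$.

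Take a variable $C$ of weight $1$ and variables $A_j$ of weight $2j+1$ for $j\le d$, where the weight is the frequency under $\Omega$. Put $\zeta_j=A_j\bar C^{2j+1}$ and consider the equivariant system

$$C'=K(C-C^2\bar C),\qquad A_j'=C^{2j+1}G_j(\zeta,\bar\zeta). \tag{4.7}$$

On $|C|=1$ it reduces to $C'=0$ and $\zeta'=G$.

Apart from $KC$, each monomial in (4.7) is a multiple of $V_+\overline{V_-}$. Here $V_\pm$ are products of unconjugated variables, with weights $\operatorname{wt}V_+>\operatorname{wt}V_-\ge0$. Assign to each such monomial its own power of four $\nu$, larger than $2d+1$ and than all weights $\operatorname{wt}V_+$. Replace the monomial by

$$(C^{2\nu}V_+)\,\overline{(C^{2\nu}V_-)}.$$

The dynamics on $|C|=1$ are unchanged, and this set attracts at a rate of at least $2K$. For large $K$ we obtain an $r$-normally attracting manifold that satisfies item 3, with $\varphi=\arg C$ and with $z$ the tubular projection of $\zeta$.

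It remains to make the system quadratic. Introduce a new variable for each of $C^2,C^4,C^8,\dots$, up to the largest $C^{2\nu}$. For each monomial, also introduce a variable for:

- each product obtained from $C^\nu$ by multiplying in the factors of $V_+$ one at a time, with weights in $(\nu,2\nu)$;
- the product $C^\nu\cdot(C^\nu V_+)$, of weight $2\nu+\operatorname{wt}V_+<3\nu$;
- each product obtained from $C^{2\nu}$ by multiplying in the factors of $V_-$ one at a time, with weights in $(2\nu,2\nu+\operatorname{wt}V_+)$.

All variables, old and new, have distinct positive weights. Each new variable $Z_l$ stands for a product $Z_{l'}Z_{l''}$ of two earlier ones, and we impose

$$Z_l'=K'(Z_{l'}Z_{l''}-Z_l).$$

The modified equations (4.7) are quadratic in these variables, so item 1 holds.

The subsystem of new variables is triangular, with all eigenvalues equal to $-K'$. For large $K'$, Fenichel's theorem [Fe79] gives an attracting slow manifold on which the field is $C^r$-close to the modified system (4.7). Persistence and nesting give items 2 and 3. ∎

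Expand (4.4) as $W(w)=Jw+q(w)+O(|w|^3)$, with $q$ homogeneous quadratic. The *resonant part* of a quadratic field on $\mathbb C^D$ is its average under the rotations generated by $\Omega$.

**Lemma 4.4 (Tuning).** *Let $\Omega,Q$ be as in Lemma 4.3. Put $m=2D+2$, and let $n\ge2m^2$ and $\varepsilon'>0$. There are $\omega_0>0$, weights $c_j>0$, and pairs $(a_j,\delta_j)$ arbitrarily close to $(0,\delta_*)$ such that the following hold.*

- **T1.** *The numbers $\pm i\omega_0k_l$ are simple eigenvalues of $J$. The map from $c$ to the $D$ eigenvalues near $i\omega_0k_l$ is a submersion into $\mathbb C^D$.*
- **T2.** *There are real linear maps $\iota:\mathbb C^D\to\mathbb R^n$ and $\pi:\mathbb R^n\to\mathbb C^D$ with $\pi\iota=I$, $J\iota=\omega_0\iota\Omega$, and $\pi J=\omega_0\Omega\pi$. The resonant part of $\omega_0^{-1}\pi q(\iota Z)$ is $\varepsilon'$-close to $Q$.*
- **T3.** *All other eigenvalues of $J$ have negative real parts.*

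**Proof.** By the implicit function theorem, **T1** and **T2** can be restored after a small change of parameters by a small change of $c$. We call this *retuning*. All growth rates below are chosen in a prescribed small interval around $\delta_*$.

**Step 1 (guilds).** Suppose that the species are partitioned into guilds $G_1,\dots,G_p$, with $a_j=\beta_l$ on $G_l$. Then $W$ takes values in the subspace of vectors that are constant on each guild. We identify this subspace with $\mathbb R^p$ and denote the restriction of $J$ by $J_p$. The spectrum of $J$ consists of that of $J_p$ and $n-p$ zeros, and **T1** and **T2** can be checked on $\mathbb R^p$.

For $\beta=(\beta_1,\dots,\beta_p)$, let $\mathbf m_\beta(b,\delta)\in\mathbb R^p$ be the vector whose $k$-th entry is the divided difference of $a\mapsto M(a;b,\delta)/a$ at $\beta_1,\dots,\beta_k$. It is analytic in all its arguments, also at repeated nodes, and

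$$\mathbf m_0(0,\delta)=(M_1(\delta),\dots,M_p(\delta)).$$

Let $E_p$ be the matrix whose $l$-th column is $\sum_{j\in G_l}c_j\mathbf m_\beta(\beta_l,\delta_j)$. Newton's interpolation formula gives

$$
J_p=T_\beta E_p,\qquad (T_\beta)_{lk}=\beta_l\prod_{k'<k}(\beta_l-\beta_{k'}),\qquad
\det T_\beta=\prod_l\beta_l\prod_{k<l}(\beta_l-\beta_k). \tag{4.8}
$$

Similarly, on $\mathbb R^p$,

$$q(w)=\tfrac12\,T_\beta\sum_lw_l^2\sum_{j\in G_l}c_j\delta_j\,\mathbf m_\beta(\beta_l,\delta_j). \tag{4.9}$$

**Step 2 (a matrix of rank one).** We begin with $m$ guilds of $m$ species each, indexed by pairs $(l,i)$. By Lemma 4.2, there are $\gamma_1,\dots,\gamma_m$ for which the vectors $\mathbf m_0(0,\gamma_i)$ form a basis of $\mathbb R^m$. Choose $c_i^*>0$ so that

$$e_*=\sum_ic_i^*\,\mathbf m_0(0,\gamma_i)$$

has a nonzero first entry. The $\gamma_i$ are distinct, so $q_*=\sum_ic_i^*\gamma_i\mathbf m_0(0,\gamma_i)$ is not parallel to $e_*$. Fix a functional $\ell_*$ with $\ell_*(e_*)=0$ and $\ell_*(q_*)=1$.

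By Lemma 4.2 and analyticity, we can choose $\delta_{li}$ arbitrarily near $\gamma_i$ so that the $m^2\times m^2$ matrix $(M_k(\delta_{li}))_{k\le m^2}$ is invertible. Then choose small, distinct, nonzero $\beta_1,\dots,\beta_m$, with sign opposite to that of the first entry of $e_*$. By continuity, we can arrange the following.

- (a) For each $l$, the vectors $\mathbf m_\beta(\beta_l,\delta_{li})$, $i\le m$, form a basis. The coefficients $c_{li}$ of $e_*$ in this basis are positive, and $\ell_*\big(\sum_ic_{li}\delta_{li}\mathbf m_\beta(\beta_l,\delta_{li})\big)>0$.
- (b) All entries of $e:=T_\beta e_*$ are negative.
- (c) Let $\beta'$ be any list of $p\le n$ nodes taken from $\beta_1,\dots,\beta_m$, with repetitions allowed. As $\delta$ varies, the vectors $\mathbf m_{\beta'}(\beta_1,\delta)$ span $\mathbb R^p$. If $p\ge m^2$, the $m^2$ vectors $\mathbf m_{\beta'}(\beta_l,\delta_{li})$ are linearly independent.

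By (a), the map $c\mapsto J_m$ is a linear isomorphism onto the real $m\times m$ matrices. At the weights in (a) we have $J_m=eu^{\mathsf T}$, where $u=(1,\dots,1)$. The functional $\ell=\ell_*T_\beta^{-1}$ annihilates $e$, and the quadratic form $\ell\circ q$ is positive definite by (4.9).

**Step 3 (the critical modes).** For large $K$, the real quadratic form

$$\Xi(Z)=2\operatorname{Re}\sum_lQ_l(Z)+K|Z|^2$$

is positive definite. The component $Q_l$ has weight $k_l$, and these weights are distinct and positive. Hence the resonant part of $\Xi(Z)\mathbf 1$ is $Q$, where $\mathbf 1=(1,\dots,1)\in\mathbb C^D$.

Since $\ell\ne0$ and $\ell(e)=0\neq u^{\mathsf T}e$, the space $\ker\ell\cap\ker u^{\mathsf T}$ has dimension $2D$ and does not contain $e$. Choose an isomorphism $\iota$ from $\mathbb C^D$ onto this space with $\ell(q(\iota Z))=\Xi(Z)$. Choose $\pi_0$ with $\pi_0\iota=I$ and $\pi_0e=0$, and set $\pi=\pi_0+K'\mathbf 1\ell$. Then

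$$\pi\iota=I,\qquad\pi e=0,\qquad \pi q(\iota Z)/K'\to\Xi(Z)\mathbf 1\quad\text{as }K'\to\infty .$$

Fix a large $K'$. For small $\omega_0>0$, a change of the weights of order $\omega_0$ achieves

$$J_m=eu^{\mathsf T}+\omega_0(\iota\Omega\pi+\iota\pi-I).$$

This matrix satisfies $J_m\iota=\omega_0\iota\Omega$ and $\pi J_m=\omega_0\Omega\pi$. On the plane $\ker\pi$ its eigenvalues are $-\omega_0$ and $u^{\mathsf T}e-\omega_0$, which are negative by (b). Finally, multiply $\iota$ by $\omega_0/K'$ and $\pi$ by $K'/\omega_0$. Then **T1** and **T2** hold.

**Step 4 (preparing the splitting).** Add the remaining $n-m^2\ge m^2$ species to $G_1$, initially with weight zero. We call them *extra*. Refine the partition by detaching one species at a time as a new last guild: first the extra species, and then all but one member of each original guild. No $a_j$ is changed yet, so nodes are repeated. We obtain matrices $E_m,\dots,E_n$, and we claim that all of them can be made invertible.

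In each column of $E_p$ that belongs to a detached extra species, omit the factor $c_j$ for now. The other columns are linearly independent, for the following reasons.

- While only extra species have been detached, the first $m$ rows of these columns form the invertible matrix $T_\beta^{-1}J_m$.
- Afterwards $p\ge m^2$, and these columns are positive combinations of disjoint subsets of the independent vectors in (c).

By the spanning property in (c), suitable growth rates of the extra species complete these columns to a basis. So each determinant is a nonzero analytic function of those growth rates. Choose them outside the finitely many zero sets. Then give the extra species small positive weights and retune the weights $c_{li}$. This proves the claim.

**Step 5 (splitting).** Suppose that, for some $p\ge m$:

- the $a_j$ are constant on the guilds of the $p$-th partition, with distinct nonzero values;
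- **T1** and **T2** hold, and the other eigenvalues of $J_p$ have negative real parts;
- $E_p,\dots,E_n$ are invertible.

This is true for $p=m$. If $p<n$, shift $a_j$ by a small amount $\zeta$ for the next species to be detached, and retune.

At $\zeta=0$, the spectrum of $J_{p+1}$ is that of $J_p$ together with a simple zero. By (4.8), $\det J_{p+1}$ changes sign with $\zeta$: exactly one factor of $\det T_\beta$ vanishes at $\zeta=0$, and $\det E_{p+1}\ne0$. The product of the other $p$ eigenvalues keeps its sign. Thus the real eigenvalue near zero is negative for one sign of $\zeta$. For small $\zeta$ of this sign, the three conditions hold for $p+1$. At $p=n$ we obtain **T3**. ∎

**Proof of Theorem 2.1.** Apply Lemma 4.3 with $\varepsilon/2$, and then Lemma 4.4 with a small $\varepsilon'$.

**Step 1 (the averaged system).** By **T1**, there are weights $c(\kappa_0)$, smooth in a small parameter $\kappa_0$, for which the critical eigenvalues are $\omega_0(ik_l+\kappa_0L_{ll})$. By **T3**, the system (4.4) has an attracting parameter-dependent center manifold of class $C^{r+3}$. Use the coordinate $Z=\pi w/\kappa_0$ on it, with $\pi$ continued as a spectral projection. On bounded sets, the equation is

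$$\omega_0^{-1}Z'=\Omega Z+\kappa_0\big(LZ+\omega_0^{-1}\pi q(\iota Z)\big)+O(\kappa_0^2)\quad\text{in }C^r.$$

A near-identity quadratic change of variables replaces the quadratic term by its resonant part. By **T2**, the right side becomes $\Omega Z+\kappa_0(Y+V)$ with $\|V\|_{C^r}=O(\varepsilon'+\kappa_0)$.

Lemma 4.1 applies. The rates within the center manifold are $O(\kappa_0)$, while its rate of attraction stays bounded away from zero. By nesting, (4.4) has an $r$-normally attracting manifold $\mathcal N'$. In the coordinates $\Theta$, its flow is

$$\varphi'=\omega_0+\omega_0\kappa_0\mathcal R_1,\qquad z'=\omega_0\kappa_0(f+\mathcal R_2),\qquad\|(\mathcal R_1,\mathcal R_2)\|_{C^r}<\varepsilon .$$

We now fix $\kappa_0$.

**Step 2 (the full system).** Write (4.1) in the coordinates $(\theta,\rho,w)$ and divide by $\theta'=1+O(\eta)$. Then $\rho'=-\chi\rho+O(\eta)$, and $w'$ is given by (4.3) up to $O(\eta^2)$. Over a bounded set of $w$ containing $\mathcal N'$, there is an attracting, locally invariant graph $\rho=O(\eta)$, with the estimate valid in $C^r$.

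On this graph, the first-order averaging transformation [SVM07] gives

$$\theta'=1,\qquad w'=\eta\big(W(w)+O(\eta)\big)\quad\text{in }C^r.$$

Apply Lemma 4.1 to the rotation $\partial_\theta$ and the manifold $S^1\times\mathcal N'$, and use nesting again. For small $\eta$ we obtain items 2 and 3, with $\omega=\eta\omega_0$ and $\kappa=\eta\omega_0\kappa_0$. Positivity and item 1 follow from (4.2) and $\Lambda(0)=\lambda+\alpha$.

Finally, the coordinates $(\theta,\varphi,z)$ are restrictions of smooth functions on the ambient space. By persistence, all three items remain valid on a neighborhood of the chosen parameters. ∎

**Proof of Corollary 2.2.** Let $f$ generate the geodesic flow on $k$ disjoint copies of the unit tangent bundle of a closed hyperbolic $(k+1)$-manifold. For large $T$, consider the product of its time-$T$ map with any translation of $\mathbb T^2$. This product strictly preserves and expands a cone field around the $k$-dimensional unstable bundle. For small $\varepsilon$, the time-$T/\kappa$ map of (2.1) is $C^1$-close to such a product, so it has the same cone property. ∎

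We turn to two predators.

**Proof of Theorem 3.1.** Put $L=\varepsilon^{-1/2}$ and $\sigma=\log s$. We call a term *negligible* if it is $O(e^{-cL})$ for some $c>0$. The per capita growth rates are

$$g_j(s)=-d_j+\frac{(\delta+d_j)s}{s+\alpha_j}=\delta-\frac{(\delta+d_j)\alpha_j}{s+\alpha_j}.$$

Let $x_j^0$ be the initial values on the section $\sigma=-L$, and set $\vartheta=(x_1^0+x_2^0/a)/d$. We must show that $v$ increases by $b-(k-k_0)\vartheta+o(1)$ and that $X$ returns as $X_*+o(1)$.

Let $(v,X,k)$ range over a complex polydisc around a real point with $X>0$. Take it so small that $|\arg x_j^0|$, $|\arg\vartheta|$, and $|\operatorname{Im}v|+|\operatorname{Im}(k\vartheta)|+k_0|\operatorname{Im}\vartheta|$ are at most $1/10$. We continue the solution along a path in complex time that depends continuously on the data and is real and increasing for real data. Its endpoint on the section is holomorphic in the data. By Cauchy's estimates, uniform convergence on the polydisc suffices.

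**Step 1 (famine).** Setting $s=0$ in the equations for $\log x_j$ and $\sigma$ gives the approximate solution

$$\hat x_j=x_j^0e^{-d_jt},\qquad \hat\sigma=-L+t-\sum_j\frac{x_j^0(1-e^{-d_jt})}{\alpha_jd_j}.$$

Let $T=\sum_jx_j^0/(\alpha_jd_j)=\vartheta/\varepsilon+O(1)$. Follow the interval $[0,L]$, and then the segment from $L$ to $T$. On the first piece,

$$\operatorname{Re}\hat\sigma\le-L-c\min\{t,1\}/\varepsilon.$$

On the second, $\hat\sigma=-L+t-T$ up to a negligible term. Hence $|e^{\hat\sigma}|\le2e^{-L}$ along the whole path, whose length is $O(1/\varepsilon)$.

As long as $|s|\le3e^{-L}$, integration gives first $\log(x_j/\hat x_j)=O(\varepsilon^{-2}e^{-L})$ and then $\sigma-\hat\sigma=O(|t|\varepsilon^{-3}e^{-L})$. So the bound on $s$ holds throughout. At time $T$, the quantity $\sigma+L$ is negligible,

$$\log x_j=-d\vartheta/\varepsilon+O(1),$$

and $v$ has changed by $-k\vartheta+o(1)$.

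**Step 2 (recovery of the prey).** Use $\sigma$ as the independent variable, along the segment to $-\log2$. Here $x_j=O(e^{-c/\varepsilon})$ and $|s+\alpha_j|\ge\alpha_j$. Thus $\dot\sigma=1-s$ up to a negligible term. Each $\log x_j$ changes by $O(L)$, which preserves the bound on $x_j$. More precisely, its change is

$$\int_{e^{-L}}^{1/2}\frac{g_j(s)}{s(1-s)}\,ds+o(1)=-dL-(\delta+d)\log\alpha_j+o(1).$$

So $v$ changes by $b+o(1)$. At the end we have $s=1/2$, and $\xi:=\log X$ has the value $\xi_0=-d\vartheta/\varepsilon+O(L)$.

**Step 3 (growth of the predators).** For $|1-s|\le3/4$ and $|\operatorname{Im}v|\le1$, the ratios $x_j/X$ are bounded and $\dot\xi=\delta+O(\varepsilon)$. Therefore

$$
\frac{ds}{d\xi}=\frac{s(1-s)-X}{\delta}+O\big(\varepsilon|1-s|+\varepsilon|X|\big),\qquad
\frac{dv}{d\xi}=\frac{\varepsilon k_0}{d}\cdot\frac1s+O(\varepsilon^2). \tag{4.10}
$$

Follow the segment from $\xi_0$ to $-L$. On it $|X|\le e^{-L}$, and its direction has argument at most $1/5$ in modulus. Also $|\arg s|\le\arcsin\frac34<\frac\pi2-\frac15$. The first equation in (4.10) then gives

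$$|1-s|\le\tfrac12e^{-c|\xi-\xi_0|}+O(e^{-L}).$$

By the second equation, $v$ changes by $\varepsilon k_0(\xi-\xi_0)/d+O(\varepsilon)$. Both a priori bounds persist, and the total change of $v$ is $k_0\vartheta+o(1)$.

**Step 4 (collapse).** Fix $X_0>0$ with $S>3/4$ on $(0,X_0]$. Continue along the real interval $-L\le\xi\le\log X_0$. The difference $u=s-S(X)$ is initially negligible and satisfies

$$\frac{du}{d\xi}=\frac{(1-2S-u)\,u}{\delta}+O(\varepsilon).$$

Hence $u=O(\varepsilon)$, and $v$ changes by $O(\varepsilon L)=o(1)$.

Now fix a small $s_0>0$. The passage from $X=X_0$ to $s=s_0$ is a regular perturbation of (3.2) over bounded time, with transverse arrival. It changes $v$ by $o(1)$ and ends at $X=S^{-1}(s_0)+o(1)$.

Finally, let $\sigma$ decrease along the real axis from $\log s_0$ to $-L$. While $\operatorname{Re}x_j>0$ and $\operatorname{Re}X\ge X_*/2$, we have

$$|\dot\sigma|\ge\frac{X_*}{2(s+\varepsilon a)}-1\ge\frac{X_*}{4(s+\varepsilon a)}.$$

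The $g_j$ are bounded, so each $\log x_j$ changes by $O(s_0+\varepsilon L)$, with constants independent of $s_0$. In particular, the a priori bounds persist.

For real data, $\sigma<-L$ on $(0,L]$, after which the solution crosses $\sigma=-L$ once upward before the endpoint. So the endpoint is the first return. By the identity theorem, its holomorphic extension does not depend on $s_0$. Adding the four steps, and letting first $\varepsilon\to0$ and then $s_0\to0$, proves (3.3). ∎

We say that a family $f_B$ of interval maps has a *nondegenerate tangency* if it has a repelling fixed point $v_0(B)$ with the following property. For some iterate $n$, the function $\mathcal D(v,B)=f_B^n(v)-v_0(B)$ satisfies

$$\mathcal D=\partial_v\mathcal D=0,\qquad \partial_v^2\mathcal D\neq0,\qquad\partial_B\mathcal D\ne0 \tag{4.11}$$

at a point $(v,B)$ with $v$ in the local unstable interval of $v_0(B)$. By taking preimages, $v$ can be placed arbitrarily near $v_0(B)$. The conditions (4.11) persist under $C^2$-small perturbations of $\mathcal D$, by the implicit function theorem applied to $(\mathcal D,\partial_v\mathcal D)$.

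**Lemma 4.5 (Ricker map).** *The family $R_B(y)=y+B-e^y$ has a nondegenerate tangency at some $B\in(5/2,3)$.*

**Proof.** Let $B\in[5/2,3]$. The fixed point $\log B$ has multiplier $1-B<-1$. The only critical point is $0$, and it is nondegenerate. Its first images are $y_1=B-1>0$ and $y_2=2B-1-e^{B-1}<-0.48$. Put

$$\psi(B)=R_B^3(0)-\log B=y_2+B-e^{y_2}-\log B.$$

Then $\psi(5/2)>0.4$ and $\psi(3)<-0.5$, while

$$\psi'(B)=1-\frac1B-(e^{B-1}-2)(1-e^{y_2})<\frac23-2.48\cdot0.38<0 .$$

So $\psi$ has a simple zero, and we fix $B$ there.

The map $R_B$ decreases on $I=[0,y_1]$, and $R_B(I)\supset I$. Its inverse branch is a decreasing self-map of $I$. Hence the backward orbit of $0$ in $I$ converges either to $\log B$ or to a two-cycle.

On a two-cycle we have $e^y=B(1\pm\tau)$, where $0<\tau<1$ and

$$B=\frac1\tau\log\frac{1+\tau}{1-\tau}.$$

If the cycle lies in $I$, then $B(1-\tau)\ge1$, so $\tau\le2/3$. The right side increases with $\tau$, which gives $B\le\frac32\log5<\frac52$. This is a contradiction.

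Thus the backward orbit converges to $\log B$. It does not return to $0$, because $0$ is not periodic. At a sufficiently remote preimage of $0$, the conditions (4.11) hold, with $\partial_B\mathcal D=\psi'(B)$. ∎

**Proof of Theorem 3.2.** For fixed $\delta,d,a,\varepsilon$, the parameter $B$ is a nonconstant affine function of $\lambda_1$. We let it range over $[5/2,3]$.

**Step 1 (the limit map).** In the coordinate $y=v+\log A$, the map (3.4) is

$$y\mapsto y+B-\frac{e^y}{1+e^y/A},\qquad A=(a-1)(b-B).$$

Since $b\ge4$, the function $1/A$ and its first three $B$-derivatives are $O(1/((a-1)b))$. So for a large absolute constant $A_0$, this family is $C^3$-close to $R_B$ on a fixed compact set. By Lemma 4.5, the family (3.4) has a nondegenerate tangency.

**Step 2 (the return map).** The point $(v_0(B),X_*)$ is a hyperbolic fixed point of $\Pi_0$, with one expanding multiplier and one zero multiplier. Local invariant manifolds of hyperbolic fixed points depend continuously on the map in the $C^3$-topology, jointly with parameters. This remains true when the map is not invertible; see [PT93, Appendix 1].

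By Theorem 3.1, the local diffeomorphism $\Pi_\varepsilon$ therefore has a nearby saddle, whose Jacobian determinant tends to zero. Its local unstable and stable manifolds are graphs

$$X=X^u_\varepsilon(v,B),\qquad v=v^s_\varepsilon(X,B),$$

whose limits satisfy $X^u_0=X_*$ and $v^s_0(X_*,B)=v_0(B)$. Define

$$\mathcal D_\varepsilon(v,B)=\bar v-v^s_\varepsilon(\bar X,B),\qquad(\bar v,\bar X)=\Pi_\varepsilon^n\big(v,X^u_\varepsilon(v,B)\big).$$

Near the point in (4.11), $\mathcal D_\varepsilon\to\mathcal D$ in $C^3$. So $\mathcal D_\varepsilon$ satisfies (4.11) at a nearby point for all small $\varepsilon$. This is a quadratic homoclinic tangency of a dissipative saddle, unfolded with nonzero speed.

**Step 3 (consequences).** Let $\mu_s,\mu_u$ be the multipliers at the tangency. The ratio $\log|\mu_s|/\log|\mu_u|$ is analytic in $\varepsilon>0$ and tends to $-\infty$ as $\varepsilon\searrow0$. So it is irrational for all but countably many $\varepsilon$, and the saddle is then nonresonant. Passing to $\Pi_\varepsilon^2$ makes both multipliers positive.

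We now use the following known results. Suppose that a smooth family of surface diffeomorphisms generically unfolds a quadratic homoclinic tangency of a nonresonant saddle with $|\mu_s\mu_u|<1$. Then every neighborhood of the tangency parameter contains:

- an interval with transverse homoclinic points, and hence horseshoes [PT93];
- a set of positive measure with Hénon-like attractors that carry ergodic SRB measures with one positive and one negative Lyapunov exponent [MV93, WY01];
- an interval with a residual subset of parameters having infinitely many sinks [Ne79, Ro83].

These results involve only a neighborhood of the saddle and its homoclinic orbit. The corresponding orbits of (1.1) stay in a compact subset of the positive octant. An ergodic SRB measure with nonzero exponents has a basin of positive area, and its suspension has a basin of positive volume. This proves items 1–3. ∎
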